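\documentclass[12pt,a4paper,parskip=half,abstracton]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{kor}[theorem]{Corollary}
\newtheorem{ddd}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\Alg}{C^{*}\mathbf{Alg}^{\mathrm{nu}}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\CoShv}{\mathrm{CoShv}}
\newcommand{\Shv}{\mathrm{Shv}}
\newcommand{\Open}{\mathrm{Open}}
\newcommand{\Prim}{\mathrm{Prim}}
\newcommand{\Fun}{\mathbf{Fun}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\PrL}{\mathbf{Pr}^{L}_{\mathrm{st}}}
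\newcommand{\map}{\mathrm{map}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cofib}{\mathrm{Cofib}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator*{\colim}{colim}

\title{$E$-theory over Hausdorff spaces and stably compact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We calculate the $E$-theory category $E(X)$ for every Hausdorff space $X$, and more generally for every sober space whose compact saturated subsets are stably compact. It is a category of $\EE$-valued cosheaves on these subsets. We deduce that $E(X)$ is the category of ordinary cosheaves for all spectral spaces, all \v{C}ech-complete spaces and all subsets of $\R^{n}$. We also show that the description by ordinary cosheaves fails for the primitive ideal space of a subhomogeneous $C^{*}$-algebra.
\end{abstract}

\tableofcontents

\section{Introduction}

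Bunke \cite{Bun} defines the $E$-theory category $E(X)$ of a space $X$ as the target of the universal homological functor $\ee_{X}$ on $C^{*}$-algebras over $X$. With $\EE:=E(*)$, evaluation on open subsets gives a functor
$$s_{X}:E(X)\to \CoShv(X,\EE)\ .$$
His main theorems calculate $E(X)$ when $X$ is a union of finite open subspaces and when $X$ is locally compact Hausdorff. In both cases $s_{X}$ is an equivalence. Our first result is a calculation which covers both cases and requires no finiteness, local compactness or countability of $X$.

Compact spaces are not assumed to be Hausdorff. A subset is \emph{saturated} if it is an intersection of open sets, and $\cK(X)$ denotes the poset of compact saturated subsets. A space $X$ is \emph{stably compact} if it is sober, compact and locally compact, and $\cK(X)$ is closed under binary intersections. Compact Hausdorff spaces and spectral spaces are examples. We call $X$ \emph{tame} if it is sober and every $Q$ in $\cK(X)$ is stably compact. All Hausdorff spaces and all saturated subspaces of stably compact spaces are tame.

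A \emph{$\cK$-cosheaf} on a tame space is a covariant functor on $\cK(X)$ which vanishes on $\emptyset$, satisfies the Mayer--Vietoris condition, and sends directed intersections to limits (Definition~\ref{def:K}).

\begin{theorem}\label{thm:A}
For every tame space $X$, in particular for every Hausdorff space, we have equivalences
$$E(X)\simeq \colim_{Q\in\cK(X)}\CoShv(Q,\EE)\simeq \CoShv_{\cK}(X,\EE)\ ,$$
where the colimit is taken in $\PrL$. The functor $s_{X}$ sends a $\cK$-cosheaf $G$ to the cosheaf $U\mapsto \colim_{Q\subseteq U}G(Q)$.
\end{theorem}

For a Hausdorff space, Verdier duality turns the first equivalence into $E(X)\simeq \colim_{Q}\Shv(Q,\EE)$. Our second result describes a large class of spaces for which ordinary cosheaves suffice.

\begin{theorem}\label{thm:B}\mbox{}
\begin{enumerate}
\item The functor $s_{X}$ is an equivalence if $X$ is covered by open subspaces, each homeomorphic to a countable intersection of open subsets of a stably compact space or to an arbitrary subset of some $\R^{n}$.
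\item The functor $s_{X}$ is fully faithful for every metrizable space $X$.
\end{enumerate}
\end{theorem}

The first assertion contains the two cases of \cite{Bun}. It also applies to the underlying space of every scheme, to all \v{C}ech-complete spaces (hence to complete metric spaces of any weight), and to $\Q$.

One would like $s_{X}$ to be an equivalence for all sober spaces, or at least for primitive ideal spaces. Alternatively, one could hope that $E(X)$ is always assembled from stably compact spaces, as it is in Theorem~\ref{thm:A}. Our third result disproves these statements, and it shows that countability of the intersection in Theorem~\ref{thm:B} is necessary. It uses no axioms beyond ZFC.

\begin{theorem}\label{thm:C}\mbox{}
\begin{enumerate}
\item\label{C1} There is an intersection $X$ of $\aleph_{1}$ open subsets of a compact Hausdorff space such that $s_{X}$ is not fully faithful.
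\item\label{C2} There is a unital subhomogeneous $C^{*}$-algebra $A$ of density $\aleph_{2}$ such that $X=\Prim(A)$ is sober and $s_{X}$ is not essentially surjective.
\item\label{C3} There is a unital subhomogeneous $C^{*}$-algebra $A$ such that $X=\Prim(A)$ is sober and $\colim_{\alpha}E(Y_{\alpha})\to E(X)$ is not essentially surjective for any small diagram $(Y_{\alpha})_{\alpha}$ of stably compact spaces over $X$.
\end{enumerate}
\end{theorem}

The space in Assertion~\ref{C2} satisfies all axioms of a stably compact space except the one on intersections.

We now describe the earlier work and the proofs. Dadarlat and Meyer \cite{DM} extended the $E$-theory of Connes and Higson \cite{CH} to separable $C^{*}$-algebras over second countable spaces, and showed that equivalences are detected on open subsets. Bunke and D\"unzinger \cite{BD} proved that the $\infty$-category $\EE$ is dualizable. Using the characterization of sheaves in \cite{BV}, Bunke \cite{Bun} identified $E(-)$ on locally compact Hausdorff spaces with $\Shv(-,\EE)$ as a six-functor formalism. We extend the resulting description of the categories $E(X)$. We do not consider tensor products or pull-backs for the additional spaces.

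The main step is the case of a spectral space $Y$ of arbitrary weight, treated in Section~\ref{sec:stably}. The argument of \cite{Bun} uses the algebra $C_{0}(X)$, which is of no use here. We regard an algebra over $Y$ as an algebra with a family of ideals subject to relations, and we enforce these relations in two ways. The functor $T$ adjoins central elements. It is exact and gives the candidate for $s_{Y}^{-1}$. The functor $W$ comes from Quillen's small object argument. It is a reflection up to homotopy, and it lets us detect zero objects of $E(Y)$ on finite quotients of $Y$. This step uses the approximate presentations of Blackadar's shape theory \cite{Bla} and their relation with asymptotic morphisms, which goes back to Dadarlat \cite{Dad} and is also central in \cite{BD}.

In Section~\ref{sec:tame} we reduce to compact supports and prove Theorems~\ref{thm:A} and~\ref{thm:B}. Our $\cK$-cosheaves are dual to Lurie's $\cK$-sheaves \cite[Sec.~7.3.4]{HTT}. Their comparison with cosheaves is modelled on Ulam's proof that finite Borel measures on Polish spaces are tight.

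Section~\ref{sec:counter} contains the counterexamples. The first is a derived-limit obstruction of the kind found in \cite{MP}. The other two use a theorem of Kuratowski \cite{Kur} to pass from a finite obstruction to an infinite one, a method developed by Wehrung \cite{Weh}. The finite obstructions come from the study of contextuality. They are Specker's triangle, represented by a signed measure as in \cite{AB}, and the Mermin--Peres square \cite{Mer}. We do not determine the least weight at which such examples exist, and we have no formula for $E(X)$ that covers them.

\section{$E$-theory and cosheaves}

\subsection{Conventions and known results}

We work in the setting of \cite[Sec.~2--4]{Bun}. An $X$-$C^{*}$-algebra, or $X$-algebra, is a $C^{*}$-algebra $A$ with a map $U\mapsto A(U)$ from $\Open(X)$ to the closed ideals of $A$ which preserves finite meets and all joins. A morphism $A\to B$ is a homomorphism sending each $A(U)$ into $B(U)$. We get a category $X\Alg$. For sober $X$ this structure on $A$ is the same as a continuous map $\Prim(A)\to X$. A locale has the same algebras as its space of points, so we lose nothing by considering only spaces.

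Exact sequences, filtered colimits and tensor products with separable nuclear algebras are formed separately on each open set. Ideals and quotients of $X$-algebras are $X$-algebras. We call a morphism a \emph{fibration} if it is surjective on each open set. The pull-back of a fibration along any morphism is again formed on each open set, and it is a fibration with the same kernel (compare \cite[Sec.~2]{DM}). In particular, mapping cones exist.

A functor from $X\Alg$ to a cocomplete stable $\infty$-category $\cC$ is \emph{homological} if it preserves zero objects and filtered colimits, is homotopy invariant and stable with respect to the compact operators $\mathbb{K}$, and sends exact sequences to fibre sequences. It then preserves finite products and pull-backs of fibrations. The homological functor $\ee_{X}:X\Alg\to E(X)$ is characterized by the equivalences
$$\ee_{X}^{*}:\Fun^{\colim}(E(X),\cC)\stackrel{\simeq}{\to}\Fun^{\mathrm{homol}}(X\Alg,\cC)\ .$$
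The category $E(X)$ is presentable, and it is generated by the image of $\ee_{X}$. Generation always refers to localizing subcategories. We write $\ee$ for $\ee_{*}$.

We call a functor $X\Alg\to X'\Alg$ \emph{admissible} if it is exact, preserves filtered colimits and commutes with the tensor products above. By the universal property, admissible functors and natural transformations between them descend to $E$-theory. We keep their names. An example is the push-forward $g_{!}A:=A(g^{-1}(-))$ along a continuous map $g$.

A \emph{cosheaf} is a functor $\Open(X)\to\cC$ which vanishes on $\emptyset$, sends the squares formed by $U\cap V$, $U$, $V$, $U\cup V$ to push-outs, and sends directed unions to colimits. The functor $s_{X}$ preserves colimits, is determined by $s_{X}(\ee_{X}(A))=\ee(A(-))$, and is natural for push-forwards. If $g$ is the inclusion of a subspace, then $g_{!}$ is fully faithful on cosheaves, because $g^{-1}$ has a fully faithful right adjoint.

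We use the following two results.

\begin{fact}[\cite{BD}]\label{fact:BD}
The category $\EE$ is a retract in $\PrL$ of a compactly generated category. For separable $A$ and $B$ the object $\ee(A)$ is $\aleph_{1}$-compact, and $\pi_{0}\map(\ee(A),\ee(B))$ is the Connes--Higson group. The functor $\K:=\map(\ee(\mathbb{C}),-):\EE\to\Sp$ preserves colimits, and $\K\circ\ee$ is topological $K$-theory.
\end{fact}

\begin{fact}[{\cite[Thm.~3.10]{DM}, applied to $0\to A$}]\label{fact:DM}
Let $A$ be a separable algebra over a finite space such that $A(U)$ is zero in $E$-theory for every open $U$. Put $B:=C_{0}(\R)\otimes\mathbb{K}\otimes A$. Then there is an asymptotic morphism $\phi_{t}:B\to C([0,1],B)$ which is a homotopy from the identity to zero, and such that the distance from $\phi_{t}(b)$ to $C([0,1],B(U))$ tends to zero for all $U$ and all $b$ in $B(U)$.
\end{fact}

We also use some standard properties of $C^{*}$-algebras \cite{Ped}. Intersections of ideals distribute over closed sums. A positive element of a finite sum of ideals is a sum of positive elements of these ideals. If $A=\overline{\bigcup_{\alpha} A_{\alpha}}$ for a directed family of subalgebras, then $I=\overline{\bigcup_{\alpha} (I\cap A_{\alpha})}$ for every ideal $I$. For $a$ in $A$ and $\epsilon>0$, the subset $\{\pi\mid \|\pi(a)\|\ge\epsilon\}$ of $\Prim(A)$ is compact.

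\subsection{A criterion for equivalence}

We call a continuous map $g:X'\to X$ \emph{special} if $g^{-1}$ has a left adjoint $g_{\flat}$ which preserves binary intersections. Open inclusions are special. So is the inclusion $x:*\to X$ of a point with a smallest neighbourhood $U_{x}$. Precomposition with $g_{\flat}$ defines a right adjoint $g^{\flat}$ of $g_{!}$, both on algebras and on cosheaves. On algebras it is admissible, so the adjunction descends to $E$-theory. The transformation $s$ commutes with both functors and with the unit.

\begin{lem}\label{lem:crit}
Let $(g_{\lambda}:X_{\lambda}\to X)_{\lambda}$ be special maps such that all $s_{X_{\lambda}}$ are equivalences. Assume that the images of the $g_{\lambda,!}$ generate $E(X)$, and that the $g_{\lambda}^{\flat}$ are jointly conservative on $\CoShv(X,\EE)$. Then $s_{X}$ is an equivalence.
\end{lem}
\begin{proof}
By adjunction, the map induced by $s_{X}$ on $\map(g_{\lambda,!}M',M)$ is the map induced by $s_{X_{\lambda}}$ on $\map(M',g_{\lambda}^{\flat}M)$. The generation assumption therefore implies that $s_{X}$ is fully faithful. Its image is a localizing subcategory containing all cosheaves $g_{\lambda,!}F$. These generate by the conservativity assumption.
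\end{proof}

For a set $L$ we equip the power set $\cP(L)$ with the topology generated by the sets $U_{i}:=\{z\mid i\in z\}$ for $i$ in $L$. Then $\Open(\cP(L))$ is the free frame on $L$. Hence a $\cP(L)$-algebra is a $C^{*}$-algebra $A$ with an arbitrary family of ideals $(A_{i})_{i\in L}$. For a finite subset $P$ of $L$ we put
$$U_{P}:=\bigcap_{i\in P}U_{i}\ ,\qquad A_{P}:=A(U_{P})=\bigcap_{i\in P}A_{i}\ .$$
For finite $J\subseteq L$ we define $\kappa_{J}:\cP(L)\to\cP(L)$ by $\kappa_{J}(z):=z\cap J$. The functor $\kappa_{J,!}$ replaces the ideals $A_{i}$ with $i\notin J$ by zero. Therefore
\begin{equation}\label{eq:kappa}
\colim_{J}\kappa_{J,!}A\cong A\ .
\end{equation}

\begin{kor}\label{kor:basic}
The functor $s_{X}$ is an equivalence in the following cases.
\begin{enumerate}
\item\label{b1} $X$ is covered by open subspaces $U$ for which $s_{U}$ is an equivalence.
\item\label{b2} $X$ is a finite $T_{0}$-space. In this case the objects $\ee_{X}(x_{!}B)$, for points $x$ and $C^{*}$-algebras $B$, generate $E(X)$.
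\item\label{b3} $X=\cP(L)$.
\end{enumerate}
\end{kor}
\begin{proof}
We apply Lemma~\ref{lem:crit} to the inclusions of the members of the covering, of all points, and of the points given by finite subsets $P$ of $L$, respectively. In the last case the smallest neighbourhoods are the sets $U_{P}$. In each case conservativity follows by induction from the Mayer--Vietoris squares and then by passing to directed unions.

We check generation. In Case~\ref{b1} an algebra $A$ is the filtered colimit of its ideals $A(U_{1}\cup\dots\cup U_{n})$. These have finite filtrations whose subquotients are push-forwards from the $U_{k}$. In Case~\ref{b2}, which is due to \cite{Bun}, a maximal chain of open sets gives a filtration with subquotients $x_{!}B$. In Case~\ref{b3} we use \eqref{eq:kappa} and Case~\ref{b2} for the spaces $\cP(J)$.
\end{proof}

\section{Stably compact spaces}\label{sec:stably}

\subsection{Statement of the theorem}

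\begin{theorem}\label{thm:stably}
For every stably compact space $X$ the functor $s_{X}$ is an equivalence.
\end{theorem}

Every stably compact space $X$ is a retract of a spectral space. Indeed, sending $U$ to the set of open sets way below it is a frame morphism from $\Open(X)$ to its frame of ideals, and taking unions is a left inverse. See \cite[Sec.~VI-6 and VI-7]{Gie} for background. Since $s$ is natural, it suffices to treat a spectral space $Y$, which we now fix.

Let $L$ be the lattice of compact open subsets of $Y$. Lattice homomorphisms and sublattices will respect the least and greatest elements. We put $Z:=\cP(L)$ and let $\iota:Y\to Z$ be the embedding which sends a point to its prime filter of compact open neighbourhoods. The frame $\Open(Y)$ is the frame of ideals of $L$. So a $Y$-algebra structure on $A$ is a lattice homomorphism from $L$ to the ideals of $A$. Thus $\iota_{!}$ identifies $Y\Alg$ with the full subcategory of $Z\Alg$ defined by the relations
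\begin{equation}\label{eq:rel}
A_{P}\subseteq\sum_{j\in P'}A_{j}\qquad\text{for all finite $P,P'\subseteq L$ with $\textstyle\bigwedge P\le\bigvee P'$.}
\end{equation}
On algebras we omit $\iota_{!}$ from the notation.

\subsection{A reflection up to homotopy}

\begin{lem}\label{lem:W}
There are a functor $W:Z\Alg\to Y\Alg$ and a natural morphism $A\to WA$ with the following properties for every $Y$-algebra $B$.
\begin{enumerate}
\item\label{W1} Every morphism $A\to B$ extends to $WA$.
\item\label{W2} Two morphisms $WA\to B$ are homotopic if their restrictions to $A$ are.
\end{enumerate}
\end{lem}
\begin{proof}
Consider all triples $c=(P,P',a)$, where $P,P'$ are as in \eqref{eq:rel} and $a$ is a positive contraction in $A_{P}$. Let $W_{1}A$ be the universal $C^{*}$-algebra generated by a homomorphic image of $A$ and elements $x_{c,j}$ for $j$ in $P'$, subject to
$$\|x_{c,j}\|\le2\ ,\qquad \sum_{j\in P'}x_{c,j}=a\ .$$
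Its $i$-th ideal is generated by the image of $A_{i}$ and the elements $x_{c,i}$. This is functorial in $A$. An extension of a morphism $\phi:A\to B$ to $W_{1}A$ is a choice, for each $c$, of a decomposition $\phi(a)=\sum_{j}b_{j}$ with $b_{j}\in B_{j}$ and $\|b_{j}\|\le2$. If $B$ is a $Y$-algebra, then such decompositions exist, even with positive contractions $b_{j}$.

Now let $h:A\to C([0,1],B)$ be a homotopy, and suppose that extensions of its two ends to $W_{1}A$ are given. We extend $h$ compatibly. Fix $c$, and let $h(a)(k)=\sum_{j}d_{j}^{k}$ for $k=0,1$ be the given decompositions. Write $h(a)=\sum_{j}b_{j}$ with contractions $b_{j}$ in $C([0,1],B_{j})$. Put
\begin{align*}
\chi_{k}(\tau)&:=\max\Big\{0,\ 1-2|\tau-k|-\sum_{j}\|b_{j}(\tau)-b_{j}(k)\|\Big\}\ ,\\
b_{j}'&:=b_{j}+\sum_{k=0,1}\chi_{k}\cdot(d_{j}^{k}-b_{j}(k))\ .
\end{align*}
Then $b_{j}'\in C([0,1],B_{j})$, $\sum_{j}b_{j}'=h(a)$ and $b_{j}'(k)=d_{j}^{k}$. We have $\chi_{0}\chi_{1}=0$. If $\chi:=\chi_{k}(\tau)>0$, then
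$$\|b_{j}'(\tau)\|\le\|b_{j}(\tau)-b_{j}(k)\|+(1-\chi)\|b_{j}(k)\|+\chi\|d_{j}^{k}\|\le(1-\chi)+(1-\chi)+2\chi=2\ .$$
So the elements $b_{j}'$ define the required extension of $h$.

We set $WA:=\colim_{n}W_{1}^{n}A$. Both properties follow by induction on $n$. The ideal $(WA)_{P}$ is the closure of the union of the images of the $(W_{1}^{n}A)_{P}$. These images lie in the closed ideal $\sum_{j\in P'}(WA)_{j}$. Hence $WA$ satisfies \eqref{eq:rel}.
\end{proof}

\subsection{Detecting zero objects}

\begin{prop}\label{prop:vanish}
If $A$ is a $Y$-algebra with $\ee(A_{i})\simeq0$ for all $i$ in $L$, then $\ee_{Y}(A)\simeq0$.
\end{prop}
\begin{proof}
Put $B:=C_{0}(\R)\otimes\mathbb{K}\otimes A$. It suffices to show that $\ee_{Y}(B)\simeq0$.

\emph{Step 1: approximate presentations.} Consider the tuples $p=(J,F,\Lambda,n)$ consisting of a finite sublattice $J$ of $L$, a finite subset $F$ of $B$, an integer $n\ge1$, and a finite set $\Lambda$ of non-commutative $*$-polynomials without constant term in variables $(x_{b})_{b\in F}$. We require that $\Lambda$ contains the variables. With the componentwise order these tuples form a directed set.

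Let $v:=(b)_{b\in F}$ be the tautological tuple in $B$. We let $B_{p}$ be the universal $C^{*}$-algebra on the generators $x_{b}$ with the relations
\begin{equation}\label{eq:soft}
\|f(x)\|\le\|f(v)\|+1/n\qquad\text{for $f$ in $\Lambda$.}
\end{equation}
Put $P(b):=\{i\in J\mid b\in B_{i}\}$, and let the $i$-th ideal of $B_{p}$ be generated by the $x_{b}$ with $i\in P(b)$. We obtain a system of $Z$-algebras. The morphism $\colim_{p}B_{p}\to B$ given by $x_{b}\mapsto b$ is isometric by \eqref{eq:soft}. It is surjective, also on the $i$-th ideal for every $i$. Hence it is an isomorphism.

For a $Z$-algebra $C$ let $O_{p}(C)$ be the open subset of the Banach space $\prod_{b\in F}C_{P(b)}$ on which the inequalities \eqref{eq:soft} hold strictly. A path in $O_{p}(C)$ defines a homotopy $B_{p}\to C([0,1],C)$. Both $v$ and $0$ belong to $O_{p}(B)$.

\emph{Step 2: $v$ and $0$ are joined by a path in $O_{p}(B)$.} Each $A_{i}$ is the $\aleph_{1}$-filtered colimit of the algebras $A'\cap A_{i}$, where $A'$ runs over the separable subalgebras of $A$. By Fact~\ref{fact:BD}, every such $A'$ lies in a separable $A''$ such that $\ee(A'\cap A_{i})\to\ee(A''\cap A_{i})$ vanishes for all $i$ in $J$. We iterate this and take the closure of the union. This gives a separable subalgebra $A'$ with
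$$F\subseteq B':=C_{0}(\R)\otimes\mathbb{K}\otimes A'\ ,\qquad \ee(A'\cap A_{i})\simeq0\quad\text{for all $i$ in $J$.}$$
The ideals $A'\cap A_{i}$ make $A'$ an algebra over the finite space $\cP(J)$. For $P\subseteq J$ we have $A'(U_{P})=A'\cap A_{i}$ with $i=\bigwedge P\in J$. By Mayer--Vietoris, $\ee(A'(U))\simeq0$ for every open $U$. Let $\phi_{t}$ be the asymptotic homotopy for $B'$ provided by Fact~\ref{fact:DM}.

We have $\limsup_{t}\|f(\phi_{t}(v))\|\le\|f(v)\|$ for $f$ in $\Lambda$. Each $b$ in $F$ lies in $B'\cap B_{P(b)}=B'(U_{P(b)})$, as one sees on matrix entries. So the distance from $\phi_{t}(b)$ to $C([0,1],B_{P(b)})$ tends to zero. For large $t$, a small perturbation of $\phi_{t}(v)$ is therefore a path in $O_{p}(B)$ whose endpoints are as close to $v$ and $0$ as we wish. The claim follows since $O_{p}(B)$ is open.

\emph{Step 3: $B_{p}\to B_{q}$ is null-homotopic for some $q\ge p$.} By openness we can choose a polygonal path $\gamma$ in $O_{p}(B)$ with vertices $v=v_{0},\dots,v_{m}=0$. For large $q$ all entries of the vertices index generators of $B_{q}$. We lift $v_{k}$ to $(x_{v_{k}(b)})_{b\in F}$ for $k<m$, and $v_{m}$ to $0$. This gives compatible polygonal paths $\gamma_{q}$ in $\prod_{b\in F}(B_{q})_{P(b)}$. The functor $C([0,1],-)$ preserves filtered colimits, so
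$$\lim_{q}\|f(\gamma_{q})\|=\|f(\gamma)\|<\|f(v)\|+1/n\qquad\text{for $f$ in $\Lambda$.}$$
For large $q$ the path $\gamma_{q}$ thus lies in $O_{p}(B_{q})$. It is the desired null-homotopy.

\emph{Step 4.} For $p,q$ as in Step~3, the morphism $WB_{p}\to WB_{q}$ is null-homotopic by Lemma~\ref{lem:W}.\ref{W2}. The system $(\ee_{Y}(WB_{p}))_{p}$ is therefore zero as an ind-object, and $\ee_{Y}(\colim_{p}WB_{p})\simeq0$. Lemma~\ref{lem:W}.\ref{W1} gives a retraction $WB\to B$. The composition
$$B\cong\colim_{p}B_{p}\to\colim_{p}WB_{p}\to WB\to B$$
is the identity. So $B$ is a retract of the $Y$-algebra $\colim_{p}WB_{p}$, and $\ee_{Y}(B)\simeq0$.
\end{proof}

\subsection{Adjoining central elements}

Let $\Delta\subseteq[0,1]^{L}$ be the compact Hausdorff space of lattice homomorphisms from $L$ to the totally ordered set $[0,1]$. Its coordinate functions are denoted by $t_{i}$.

\begin{ddd}
For a $Z$-algebra $A$ we define
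$$TA:=C(\Delta,A)/N(A)\ ,\qquad N(A):=\overline{\sum_{i\in L}C_{0}(\{t_{i}<1\},A_{i})}\ ,\qquad (TA)_{i}:=\overline{t_{i}\,TA}\ .$$
\end{ddd}

The map $i\mapsto\{t_{i}>0\}$ is a lattice homomorphism $L\to\Open(\Delta)$, so $TA$ is a $Y$-algebra. For $a$ in $A_{i}$ we have $t_{i}a=a$ in $TA$. Hence the constant functions give a natural morphism $\eta:A\to TA$ of $Z$-algebras.

\begin{lem}\label{lem:Tadm}
The functor $T:Z\Alg\to Y\Alg$ is admissible.
\end{lem}
\begin{proof}
The functors $C(\Delta,-)$ and $N$ commute with filtered colimits and with nuclear tensor factors. Hence so does $T$. Let $0\to A'\to A\to A''\to0$ be exact. Then $N(A)$ maps onto $N(A'')$. Distributivity and $A_{i}'=A'\cap A_{i}$ give $N(A)\cap C(\Delta,A')=N(A')$. So $0\to TA'\to TA\to TA''\to0$ is an exact sequence of $C(\Delta)$-algebras. It is then exact on every open subset of $\Delta$, and hence on every open subset of $Y$.
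\end{proof}

We get a functor $T:E(Z)\to E(Y)$ and a transformation $\eta:\id\to\iota_{!}T$. Let $\mathcal{D}\subseteq E(Z)$ be the full subcategory of objects $M$ such that $s_{Z}(M)$ is the push-forward of a cosheaf on $Y$.

\begin{lem}\label{lem:eta}
For $M$ in $\mathcal{D}$ the morphism $\eta:M\to\iota_{!}TM$ is an equivalence.
\end{lem}
\begin{proof}
For a finite sublattice $J$ we define $\Delta_{J}$ and $T_{J}A$ as above, with $J$ in place of $L$. We regard $T_{J}A$ as a $Z$-algebra by setting $(T_{J}A)_{i}:=0$ for $i\notin J$. The proof of Lemma~\ref{lem:Tadm} shows that $T_{J}$ is an admissible endofunctor of $Z\Alg$. Constant functions give a transformation $\eta_{J}:\kappa_{J,!}\to T_{J}$. From $\Delta=\lim_{J}\Delta_{J}$ and \eqref{eq:kappa} we get $\eta=\colim_{J}\eta_{J}$ on algebras, and hence on $E(Z)$. It suffices to show that each $\eta_{J}$ is an equivalence at $M$.

Precomposition with $\kappa_{J,!}$ does not change $\eta_{J}$, so we can replace $M$ by $\kappa_{J,!}M$. The map $\kappa_{J}\iota$ factors through the finite subspace $Y_{J}\subseteq Z$ of prime filters of $J$. Thus $s_{Z}(\kappa_{J,!}M)$ is a push-forward from $Y_{J}$. By Cases~\ref{b2} and~\ref{b3} of Corollary~\ref{kor:basic}, the object $\kappa_{J,!}M$ lies in the subcategory generated by the $\ee_{Z}(y_{!}B)$ with $y$ in $Y_{J}$.

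For $A=y_{!}B$ we have $A_{i}=B$ if $i\in y$, and $A_{i}=0$ otherwise. Therefore
$$T_{J}A=C(\Delta_{J,y},B)\ ,\qquad \Delta_{J,y}:=\{t\in\Delta_{J}\mid t_{i}=1\text{ for all $i$ in $y$}\}\ .$$
For $\lambda$ in $[0,1]$ let $h_{\lambda}$ multiply the coordinates $t_{i}$ with $i\notin y$ by $\lambda$. Since $y$ is a prime filter, $h_{\lambda}$ maps $\Delta_{J,y}$ to itself. It preserves the sets $\{t_{i}=0\}$, so $(h_{\lambda}^{*})_{\lambda}$ is a homotopy of endomorphisms of the $Z$-algebra $T_{J}A$. The map $h_{0}$ is constant with value the characteristic function of $y$. Evaluation at this point is a morphism $T_{J}A\to A$, and it is a homotopy inverse of $\eta_{J}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stably}}

By Corollary~\ref{kor:basic}.\ref{b3} we have $\mathcal{D}\simeq\CoShv(Y,\EE)$. Under this equivalence $s_{Y}$ corresponds to $\iota_{!}:E(Y)\to\mathcal{D}$. Lemma~\ref{lem:eta} shows that $\iota_{!}T\simeq\id$ on $\mathcal{D}$.

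For a $Y$-algebra $A$, the map $\eta:A\to TA$ is a morphism of $Y$-algebras. Let $C$ be its mapping cone. Since $\ee_{Z}(A)\in\mathcal{D}$, Lemma~\ref{lem:eta} gives $\ee_{Z}(C)\simeq0$. Hence $\ee(C_{i})\simeq0$ for all $i$, and Proposition~\ref{prop:vanish} yields $\ee_{Y}(C)\simeq0$. The induced transformation $\id\to T\iota_{!}$ on $E(Y)$ is thus an equivalence on generators, and hence everywhere. So $\iota_{!}:E(Y)\to\mathcal{D}$ is an equivalence. \qed

\section{Hausdorff spaces and tame spaces}\label{sec:tame}

\subsection{Compact supports}

In this subsection $X$ is any sober space. An $X$-algebra $A$ is \emph{supported on} $Q$ in $\cK(X)$ if $A(U)=A$ for all open $U\supseteq Q$. Equivalently, the map $\psi:\Prim(A)\to X$ takes values in $Q$. Push-forward identifies $Q\Alg$ with the full subcategory of these algebras. It is closed under ideals, quotients, filtered colimits and nuclear tensor factors.

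For any $A$, the ideal $A[Q]:=\bigcap_{U\supseteq Q}A(U)$ is supported on $Q$ and functorial in $A$. The directed union of these ideals is dense. Indeed, for positive $a$ and $\epsilon>0$ we have $(a-\epsilon)_{+}\in A[Q]$, where $Q$ is the saturation of the compact set $\psi(\{\pi\mid\|\pi(a)\|\ge\epsilon\})$.

\begin{prop}\label{prop:supp}
For every sober space $X$ we have $\colim_{Q\in\cK(X)}E(Q)\simeq E(X)$ in $\PrL$.
\end{prop}
\begin{proof}
A colimit-preserving functor from the left-hand side to $\cC$ is the same as a functor $H:\bigcup_{Q}Q\Alg\to\cC$ whose restriction to each $Q\Alg$ is homological. We define
$$\hat H:X\Alg\to\cC\ ,\qquad \hat H(A):=\colim_{Q}H(A[Q])\ .$$
This extends $H$. If $H$ is the restriction of a homological functor on $X\Alg$, then $\hat H$ is naturally equivalent to that functor. So it remains to show that $\hat H$ is always homological.

Let $(I_{\alpha})_{\alpha}$ be a directed family of ideals of $A$ with dense union, each supported on some member of $\cK(X)$. Since $H$ preserves filtered colimits in each $Q\Alg$, we have
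\begin{equation}\label{eq:exhaust}
\colim_{\alpha}H(I_{\alpha})\simeq\colim_{\alpha,Q}H(I_{\alpha}\cap A[Q])\simeq\hat H(A)\ .
\end{equation}
We apply this in three ways. For separable nuclear $N$, the ideals $A[Q]\otimes N$ of $A\otimes N$ show that $\hat H$ is homotopy invariant and stable. For an exact sequence $0\to I\to A\stackrel{\pi}{\to}B\to0$, the sequences
$$0\to I\cap A[Q]\to A[Q]\to\pi(A[Q])\to0$$
show that $\hat H$ is exact. Finally, let $A=\colim_{k}A_{k}$ be a filtered colimit. The ideals $I_{Q}:=\colim_{k}A_{k}[Q]$ of $A$ are supported on $Q$ and have dense union. Hence
$\colim_{k}\hat H(A_{k})\simeq\colim_{Q}H(I_{Q})\simeq\hat H(A)$ by \eqref{eq:exhaust}.
\end{proof}

\subsection{$\cK$-cosheaves}

Let $X$ be tame and let $\cC$ be in $\PrL$. Then $\cK(X)$ is closed under finite unions and non-empty intersections. For $Q$ in $\cK(X)$, the poset $\cK(Q)$ consists of the members of $\cK(X)$ contained in $Q$.

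\begin{ddd}\label{def:K}
The category $\CoShv_{\cK}(X,\cC)$ of $\cK$-cosheaves is the full subcategory of $\Fun(\cK(X),\cC)$ of functors $G$ with the following properties.
\begin{enumerate}
\item $G(\emptyset)\simeq0$.
\item $G$ sends the squares formed by $Q\cap R$, $Q$, $R$, $Q\cup R$ to push-outs.
\item $G(\bigcap_{\alpha}Q_{\alpha})\to\lim_{\alpha}G(Q_{\alpha})$ is an equivalence for every downward directed family.
\end{enumerate}
\end{ddd}

We have an adjunction $\ell:\Fun(\cK(X),\cC)\leftrightarrows\Fun(\Open(X),\cC):r$ given by
$$\ell G(U):=\colim_{Q\subseteq U}G(Q)\ ,\qquad rF(Q):=\lim_{U\supseteq Q}F(U)\ .$$
Sober spaces are \emph{well-filtered}: an open set containing the intersection of a downward directed family in $\cK(X)$ contains one of its members \cite[Sec.~II-1]{Gie}. Consequently $rF$ always satisfies the third condition above. For stably compact spaces, $\ell$ and $r$ are inverse equivalences between $\cK$-cosheaves and cosheaves. This is a known form of Verdier duality, whose proof we recall in Lemma~\ref{lem:verdier}.

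\begin{prop}\label{prop:K}
We have an equivalence $\colim_{Q\in\cK(X)}\CoShv(Q,\cC)\simeq\CoShv_{\cK}(X,\cC)$, where the colimit is taken in $\PrL$. It identifies the canonical functor to $\CoShv(X,\cC)$ with $\ell$.
\end{prop}
\begin{proof}
The category $\CoShv_{\cK}(X,\cC)$ is the limit of the categories $\CoShv_{\cK}(Q,\cC)$ along restriction. These are presentable by Lemma~\ref{lem:verdier}. Restriction to $Q$ has the fully faithful left adjoint $G\mapsto G(-\cap Q)$, whose image we call $\cC_{Q}$. By \cite[5.5.3.4, 5.5.3.18]{HTT}, the category $\CoShv_{\cK}(X,\cC)$ is the colimit in $\PrL$ of its full subcategories $\cC_{Q}$.

For a $\cK$-cosheaf $G$ on $Q$ we have $\ell(G(-\cap Q))(U)\simeq(\ell G)(U\cap Q)$. By Lemma~\ref{lem:verdier}, the functor $\ell$ thus maps $\cC_{Q}$ equivalently onto the full subcategory $\CoShv(Q,\cC)$ of $\CoShv(X,\cC)$. This identifies the two diagrams. Finally, every $\cK$-cosheaf $G$ on $X$ is naturally the pointwise colimit of the $G(-\cap Q)$. Both $\ell$ and the canonical functor preserve this colimit, so they agree.
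\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Combine Proposition~\ref{prop:supp}, Theorem~\ref{thm:stably}, the naturality of $s$, and Proposition~\ref{prop:K}.
\end{proof}

\subsection{Comparison with cosheaves}

In this subsection $X$ is a saturated subspace of a stably compact space $Y$. For a cosheaf $F$ on $X$ let $F'$ be its push-forward to $Y$. Then $rF$ is the restriction of $rF'$, so it is a $\cK$-cosheaf. We get an adjunction
\begin{equation}\label{eq:adj}
\ell:\CoShv_{\cK}(X,\cC)\leftrightarrows\CoShv(X,\cC):r\ .
\end{equation}
We first study it for $\cC=\Sp$. We write $C^{\circ}$ for the interior of $C$ in $Y$.

\begin{lem}\label{lem:ff}
If $X$ is metrizable, or a countable intersection of open subsets of $Y$, then $\ell$ in \eqref{eq:adj} is fully faithful for $\cC=\Sp$.
\end{lem}
\begin{proof}
We show that the unit $G(Q)\to r\ell G(Q)$ is an equivalence. Assume first that $Q$ has a decreasing basis $(U_{n})_{n\in\mathbb{N}}$ of open neighbourhoods. Let $\Pi$ be the directed set of sequences $(R_{n})_{n}$ in $\cK(X)$ with $R_{n}\subseteq U_{n}$. For such a sequence the sets $Q\cup\bigcup_{m\ge n}R_{m}$ are compact and saturated. So the subset $\Pi'$ of decreasing sequences of supersets of $Q$ is cofinal. Products of spectra distribute over filtered colimits, as one checks on homotopy groups. Hence
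$$\colim_{\Pi'}\prod_{n}G(R_{n})\simeq\prod_{n}\ell G(U_{n})\ .$$
Taking the fibres of $1-\mathrm{shift}$ gives $\colim_{\Pi'}\lim_{n}G(R_{n})\simeq r\ell G(Q)$. Every sequence in $\Pi'$ has intersection $Q$, so the left-hand side is $G(Q)$. This settles the metrizable case.

Now let $X=\bigcap_{n}O_{n}$ with $O_{n}$ open in $Y$. We call a sequence $(C_{n})_{n}$ in $\cK(Y)$ a \emph{nest} if $C_{n}\subseteq O_{n}$ and $C_{n+1}\subseteq C_{n}^{\circ}$ for all $n$. Its intersection belongs to $\cK(X)$, and by well-filteredness it has the neighbourhood basis $(X\cap C_{n}^{\circ})_{n}$. Nests are closed under termwise binary intersections. By local compactness of $Y$, every $Q$ in $\cK(X)$ is therefore a directed intersection of sets of this form. Both $G$ and $r\ell G$ send directed intersections to limits, so the assertion follows.
\end{proof}

\begin{lem}\label{lem:cons}
If $X$ is a countable intersection of open subsets of $Y$, or if $Y=[0,1]^{n}$, then $r$ in \eqref{eq:adj} is conservative for $\cC=\Sp$.
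\end{lem}
\begin{proof}
Assume that $rF\simeq0$. The hypotheses pass to open subspaces, so it suffices to show that $F(X)\simeq0$.

In the first case let $u$ be in $\pi_{*}F(X)$. For $V$ open in $Y$, the set $X\cap V$ is the directed union of the sets $X\cap C^{\circ}$ with $C\in\cK(Y)$ and $C\subseteq V\cap O_{n}$. So we can inductively choose a nest $(C_{n})_{n}$ and compatible lifts of $u$ to $\pi_{*}F(X\cap C_{n}^{\circ})$. By the Milnor sequence, $u$ lifts to $\lim_{n}F(X\cap C_{n}^{\circ})\simeq rF(\bigcap_{n}C_{n})\simeq0$.

In the second case consider
$$\mathcal{F}(V):=\Cofib\big(rF'(Y\setminus V)\to F(X)\big)\qquad\text{for $V$ in $\Open(Y)$.}$$
By Lemma~\ref{lem:verdier} this is a sheaf of spectra with stalks $\Cofib(F(X\setminus\{y\})\to F(X))$. The stalks vanish on $Y\setminus X$. For $V\supseteq Y\setminus X$ our assumption gives $\mathcal{F}(V)\simeq F(X)$. The descent spectral sequences
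$$H^{p}(V,\pi_{q}\mathcal{F})\Rightarrow\pi_{q-p}\mathcal{F}(V)$$
are concentrated in $0\le p\le n$ and converge \cite[7.2.1.10, 7.2.3.6]{HTT}. We can thus pass to their colimit over $V\supseteq Y\setminus X$. The sheaf cohomology of any subset of a metrizable space is the colimit of that of its neighbourhoods \cite[II.4.11.1]{God}. So the resulting $E_{2}$-term is $H^{p}(Y\setminus X,\pi_{q}\mathcal{F})=0$, and $F(X)\simeq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Corollary~\ref{kor:basic}.\ref{b1}, in the first assertion we can replace $X$ by a member of the covering. Subsets of $\R^{n}$ embed into $[0,1]^{n}$, and metrizable spaces embed into compact Hausdorff spaces. By Theorem~\ref{thm:A} we must then show that $\ell$ in \eqref{eq:adj} is an equivalence, or fully faithful, respectively, for $\cC=\EE$.

For $\cC=\Sp$ this follows from Lemmas~\ref{lem:ff} and~\ref{lem:cons}. It follows for compactly generated $\cC$, since the functors $\map(c,-)$ for compact $c$ preserve limits and colimits and are jointly conservative. By Proposition~\ref{prop:K}, the functor $\ell$ is the canonical functor $\colim_{Q}\CoShv(Q,\cC)\to\CoShv(X,\cC)$, which is natural for $\cC$ in $\PrL$. Equivalences and fully faithful functors are closed under retracts. We conclude by Fact~\ref{fact:BD}.
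\end{proof}

\section{Counterexamples}\label{sec:counter}

In this section we prove the three assertions of Theorem~\ref{thm:C}. ``Almost all'' means all but finitely many.

\subsection{An uncountable intersection}

Let $X$ be obtained from the ordinal space $[0,\omega_{1}]$ by removing the countable limit ordinals, and put $D:=X\setminus\{\omega_{1}\}$. A strictly increasing sequence in $D$ is closed and discrete in $X$, so all compact subsets of $X$ are finite. With $M:=H\Q\otimes\ee(\mathbb{C})$, the formula $G(Q):=\bigoplus_{Q\cap D}M$ therefore defines a $\cK$-cosheaf. We have
$$G(\{\omega_{1}\})\simeq0\ ,\qquad r\ell G(\{\omega_{1}\})\simeq\lim_{\alpha<\omega_{1}}\bigoplus_{D\setminus\alpha}M\ .$$
Suppose that $s_{X}$ is fully faithful. Then this limit vanishes by Theorem~\ref{thm:A} and \eqref{eq:adj}. Since $H\Q$ is a retract of $\K(M)$, we get $\lim_{\alpha}\bigoplus_{D\setminus\alpha}H\Q\simeq0$. Passing to the cofibres of the maps to $\bigoplus_{D}H\Q$, we see that $\lim^{1}_{\alpha}\bigoplus_{D\cap\alpha}\Q=0$. Hence
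$$\prod_{D}\Q\to\lim_{\alpha}\Big(\prod_{D\cap\alpha}\Q\Big/\bigoplus_{D\cap\alpha}\Q\Big)$$
is surjective. There are injections $h_{\alpha}:\alpha\to\mathbb{N}$ for $\alpha<\omega_{1}$, any two of which agree at almost all points of their common domain \cite[proof of II.5.9]{Kun}. By surjectivity some function $h:D\to\Q$ agrees with each $h_{\alpha}$ at almost all points of $D\cap\alpha$. But $h$ takes some value infinitely often below some $\alpha<\omega_{1}$. This contradiction proves Theorem~\ref{thm:C}.\ref{C1}. \qed

\subsection{A cosheaf which does not come from $E$-theory}

The remaining examples are unital extensions
\begin{equation}\label{eq:ext}
0\to\bigoplus_{D}M_{n}(\mathbb{C})\to A\to C(S)\to0
\end{equation}
for a set $D$ and a profinite space $S$. Then $X:=\Prim(A)$ is the disjoint union of the closed subspace $S$ and the set $D$, whose points are open and closed. Every irreducible closed subset is a point, so $X$ is sober. For $x$ in $D$ and an open set $U$ containing $x$, the value of an algebra or cosheaf on $\{x\}$ is a natural direct summand of its value on $U$. We call the projection to this summand the \emph{$x$-component}.

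\begin{lem}[\cite{Kur}]\label{lem:kur}
Let $\Omega$ be a set of cardinality $\aleph_{n-1}$. If $D_{1},\dots,D_{n}$ are subsets of $\Omega^{n}$ such that $D_{k}$ meets every line in the $k$-th direction in a finite set, then they do not cover $\Omega^{n}$.
\end{lem}
\begin{proof}
We show this for the subset $\omega_{0}\times\dots\times\omega_{n-1}$. It contains fewer than $\aleph_{n-1}$ points of $D_{n}$. Fix a value of the last coordinate which none of these points has, and use induction.
\end{proof}

\emph{The space.} Let $|\Omega|=\aleph_{2}$ and put
$$\Xi:=\{1,2,3\}\times\Omega\ ,\qquad S:=\{0,1,2\}^{\Xi}\ ,\qquad D:=\Omega^{3}\ .$$
We identify $x$ in $D$ with its graph, a subset of $\Xi$ with three elements. Let $S_{x}$ be the set of the six points of $S$ which are injective on $x$ and zero elsewhere. Evaluation on $S_{x}$ gives a diagonal representation $\rho_{x}:C(S)\to M_{6}(\mathbb{C})$. The algebra
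$$A:=\Big\{(f,a)\in C(S)\times\prod_{D}M_{6}(\mathbb{C})\ \Big|\ (a_{x}-\rho_{x}(f))_{x}\in\bigoplus_{D}M_{6}(\mathbb{C})\Big\}$$
is an extension as in \eqref{eq:ext}, of density $\aleph_{2}$. For a clopen subset $C$ of $S$ put $D_{C}:=\{x\mid S_{x}\cap C\ne\emptyset\}$. The subset $C\cup D_{C}$ of $X$ is compact and open, since it is the support of the projection $(1_{C},(\rho_{x}(1_{C}))_{x})$. In particular,
\begin{equation}\label{eq:DC}
D_{C}\setminus U\text{ is finite for every open $U\supseteq C$.}
\end{equation}

\emph{The cosheaf.} Put $S':=\{0,1\}^{\Xi}\subseteq S$. For $x$ in $D$ let $\mu_{x}$ be the following signed measure on the eight points of $S'$ which vanish outside $x$. The two points which are constant on $x$ have mass $-1$, and the other six have mass $1$. So $\mu_{x}(1)=4$.

For $U$ in $\Open(X)$ let $V(U)$ be the space of locally constant functions $f:S'\to\Q$ which vanish outside $U$. Let $N(U)$ be the space of pairs $(f,g)$, where $f\in V(U)$, the function $g:D\to\Q$ vanishes outside $U$, and $g(x)=\mu_{x}(f)$ for almost all $x$ in $D$.

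\begin{lem}
The Eilenberg--MacLane spectra $HN(U)$ form a cosheaf on $X$.
\end{lem}
\begin{proof}
We claim that the sequence
$$0\to\bigoplus_{U\cap D}\Q\to N(U)\to V(U)\to0$$
is exact. The outer functors vanish on $\emptyset$, preserve directed unions and have short exact Mayer--Vietoris sequences. So the claim implies the lemma.

We must show for $f$ in $V(U)$ that $\mu_{x}(f)=0$ for almost all $x$ outside $U$. Choose a clopen subset $C$ of $S$ with $\{f\ne0\}\subseteq C\subseteq U$. Both $f$ and $1_{C}$ depend only on the coordinates in a finite set $\Xi_{0}$. Almost all $x$ contain an element $\zeta\notin\Xi_{0}$. For such $x$, the contributions to $\mu_{x}(f)$ of the points which are constant on $x\setminus\{\zeta\}$ cancel. So if $\mu_{x}(f)\ne0$, then $C\cap S'$ contains a point which vanishes outside $x$ and is injective on $x\setminus\{\zeta\}$. Changing its value at $\zeta$ to $2$ gives a point of $C\cap S_{x}$. Thus $x\in D_{C}$, and we conclude by \eqref{eq:DC}.
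\end{proof}

We define the $\EE$-valued cosheaf $F:=\Sigma HN\otimes\ee(\mathbb{C})$. Since $N$ is rational, we have $\pi_{1}\K(F(-))\cong N$. The following proves Theorem~\ref{thm:C}.\ref{C2}.

\begin{prop}
The cosheaf $F$ is not in the essential image of $s_{X}$.
\end{prop}
\begin{proof}
Assume that it is. Let $u$ in $N(X)$ be the pair of constant functions $(1,4)$. By Lemma~\ref{lem:rep} there are an $X$-algebra $B$ and a natural transformation $\theta:K_{1}(B(-))\to N$ with $u$ in its image. After passing to matrices over $B$, we have $u=\theta[1+b]$ for a unitary $1+b$ with $b$ in $B$. Note that $B(D)=\bigoplus_{x\in D}B(\{x\})$. So the norms of the $x$-components of an element of $B(D)$ tend to zero.

For $\xi$ in $\Xi$ and $k$ in $\{0,1,2\}$ put $C_{\xi k}:=\{z\in S\mid z(\xi)=k\}$. The three open sets $C_{\xi k}\cup D$ cover $X$, and their pairwise intersections equal $D$. We choose decompositions
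$$b=b_{\xi0}+b_{\xi1}+b_{\xi2}\ ,\qquad b_{\xi k}\in B(C_{\xi k}\cup D)\ .$$
Modulo $B(D)$ the summands lie in orthogonal ideals. So $w_{\xi}:=1+b_{\xi2}$ is unitary modulo $B(D)$. After moving finitely many $x$-components from $b_{\xi2}$ to $b_{\xi0}$, we can assume that $w_{\xi}^{*}w_{\xi}$ and $w_{\xi}w_{\xi}^{*}$ have distance at most $1/2$ from $1$. Then $w_{\xi}$ is invertible and $\|b_{\xi2}\|\le3$. Since $C_{\xi2}\cap S'=\emptyset$, we have
$$\theta[w_{\xi}]\in N(C_{\xi2}\cup D)=\bigoplus_{D}\Q\ .$$

Put $\delta:=1/100$ and fix distinct $\xi,\eta$ in $\Xi$. For almost all $x$ containing $\xi$ and $\eta$ the following statements hold, together with those obtained by exchanging $\xi$ and $\eta$:
\begin{enumerate}
\item\label{g1} The $x$-component of $\theta[w_{\xi}]$ vanishes.
\item\label{g2} For $k\ne l$, the $x$-component of $b_{\xi k}^{*}b_{\xi l}$ has norm at most $\delta$.
\item\label{g3} For all $k$, the $x$-components of $b_{\xi k}^{*}b_{\eta k}$ and $b_{\xi k}b_{\eta k}$ have norm at most $\delta$.
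\end{enumerate}
Indeed, the products in \ref{g2} lie in $B(D)$. The products in \ref{g3} lie in $B(C\cup D_{C})+B(D)$ for $C:=C_{\xi k}\cap C_{\eta k}$, and no $x$ containing $\xi$ and $\eta$ belongs to $D_{C}$. By Lemma~\ref{lem:kur} there is an $x$ in $D$ for which the three statements hold for all distinct $\xi,\eta$ in $x$.

From now on we replace all elements by their $x$-components. Put $c_{k}:=\sum_{\xi\in x}b_{\xi k}$, so that $\sum_{k}c_{k}=3b$. Then
$$\sum_{k}(c_{k}-b)^{*}(c_{k}-b)=\sum_{k}c_{k}^{*}c_{k}-3b^{*}b=\sum_{k}\sum_{\xi\ne\eta}b_{\xi k}^{*}b_{\eta k}-\sum_{\xi}\sum_{k\ne l}b_{\xi k}^{*}b_{\xi l}\ .$$
The right-hand side has $36$ terms of norm at most $\delta$. By positivity, $\|c_{2}-b\|\le6\sqrt{\delta}$. Expanding the product of the three elements $w_{\xi}$, in any order, gives $\|\prod_{\xi\in x}w_{\xi}-1-c_{2}\|\le6\delta$. Therefore
$$\Big\|\prod_{\xi\in x}w_{\xi}-(1+b)\Big\|\le6\sqrt{\delta}+6\delta<1\ .$$
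It follows that $[1+b]=\sum_{\xi\in x}[w_{\xi}]$ in $K_{1}(B(\{x\}))$. The map $\theta$ sends the left-hand side to $4$. By \ref{g1} it sends the right-hand side to $0$. This is a contradiction.
\end{proof}

\subsection{An algebra which does not come from stably compact spaces}

The Mermin--Peres square \cite{Mer} is the following array of self-adjoint unitaries in $M_{4}(\mathbb{C})$, written in terms of the Pauli matrices:
$$\begin{array}{ccc}
\sigma_{1}\otimes1&1\otimes\sigma_{1}&\sigma_{1}\otimes\sigma_{1}\\
1\otimes\sigma_{3}&\sigma_{3}\otimes1&\sigma_{3}\otimes\sigma_{3}\\
\sigma_{1}\otimes\sigma_{3}&\sigma_{3}\otimes\sigma_{1}&\sigma_{2}\otimes\sigma_{2}
\end{array}$$
We write $m_{v}$ for the entry in position $v$, and $\Gamma$ for the set of the six rows and columns. The entries in each $c$ of $\Gamma$ commute and have product $\epsilon_{c}=\pm1$, and $\prod_{c}\epsilon_{c}=-1$. Every position lies in exactly two members of $\Gamma$. So no array of numbers $\pm1$ has these products.

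Let $|\Omega|=\aleph_{5}$ and $D:=\Omega^{\Gamma}$. Put $\Gamma_{v}:=\{c\in\Gamma\mid v\notin c\}$, and let $\Xi$ be the set of pairs $(v,y)$ with $y$ in $\Omega^{\Gamma_{v}}$. For $\xi=(v,y)$ we define $g_{\xi}$ in $\prod_{D}M_{4}(\mathbb{C})$ by $g_{\xi}(x):=m_{v}$ if $x$ extends $y$, and $g_{\xi}(x):=1$ otherwise.

If $v$ and $v'$ lie in a common row or column, then $g_{(v,y)}$ and $g_{(v',y')}$ commute. Otherwise $\Gamma_{v}\cup\Gamma_{v'}=\Gamma$, and they commute except at no more than one $x$. Put $S:=\{\pm1\}^{\Xi}$. Sending the coordinate function $z_{\xi}$ to $g_{\xi}$ thus defines a unital homomorphism $C(S)\to\prod_{D}M_{4}(\mathbb{C})/\bigoplus_{D}M_{4}(\mathbb{C})$. Let $A$ be the extension \eqref{eq:ext} with this Busby invariant, and let $X:=\Prim(A)$. The algebra $A$ contains the elements $a_{\xi}:=(z_{\xi},g_{\xi})$.

\begin{lem}\label{lem:nocover}
If $Y$ is stably compact and $f:Y\to X$ is continuous, then $D\not\subseteq f(Y)$.
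\end{lem}
\begin{proof}
The space $Y$ is a retract of a spectral space, whose constructible topology is profinite. So we can assume that $Y$ is profinite. For each $\xi$ we extend $z_{\xi}\circ f$ from the closed set $f^{-1}(S)$ to a continuous function $h_{\xi}:Y\to\{\pm1\}$.

Fix $c$ in $\Gamma$ and a line in $D$ in the direction $c$. For $v$ in $c$, the element $\xi_{v}:=(v,x|_{\Gamma_{v}})$ is the same for all $x$ on this line. Consider the compact set
$$R:=\Big\{p\in Y\ \Big|\ \prod_{v\in c}h_{\xi_{v}}(p)\ne\epsilon_{c}\Big\}\ .$$
Let $U\subseteq X$ be the open set of representations which do not annihilate $\prod_{v\in c}a_{\xi_{v}}-\epsilon_{c}$. It contains $f(R)\cap S$ and is disjoint from the line. The compact set $f(R)$ is covered by $U$ and the open points of $D$. Hence it meets the line in a finite set.

By Lemma~\ref{lem:kur} there is an $x$ in $D$ which avoids these finite sets for all six lines through it. If $x=f(p)$, then the numbers $h_{(v,x|_{\Gamma_{v}})}(p)$ form an array with the products $\epsilon_{c}$. This is impossible.
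\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}.\ref{C3}]
Let $(f_{\alpha}:Y_{\alpha}\to X)_{\alpha}$ be a small diagram of stably compact spaces over $X$. Every object $M$ of $\colim_{\alpha}E(Y_{\alpha})$ is equivalent to $\colim_{\alpha}j_{\alpha}j_{\alpha}^{R}M$, where the $j_{\alpha}$ are the structure functors and the $j_{\alpha}^{R}$ are their right adjoints. Assume that $\ee_{X}(A)$ is in the essential image. Then it is the colimit of a diagram of objects $f_{\alpha,!}M_{\alpha}$, and hence a filtered colimit of finite colimits of such objects. So the class $[1]$ in $K_{0}(A)$ lifts to $\pi_{0}\K(s_{X}(M')(X))$ for one of these finite colimits $M'$.

We apply Lemma~\ref{lem:nocover} to the disjoint union of the finitely many $Y_{\alpha}$ involved in $M'$. It gives an $x$ in $D$ with $s_{X}(M')(\{x\})\simeq0$. Hence the $x$-component of $[1]$ vanishes. But this component is the class of the unit in $K_{0}(M_{4}(\mathbb{C}))$, a contradiction.
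\end{proof}

\section{Technical lemmas}

The first lemma is Verdier duality. See \cite[Sec.~7.3.4]{HTT} and \cite[Sec.~5.5.5]{HA} for the Hausdorff case, and \cite{Leh} for sheaf theory on stably compact spaces. We include the argument for the form used above.

\begin{lem}\label{lem:verdier}
For stably compact $X$ and $\cC$ in $\PrL$, the functors $\ell$ and $r$ restrict to inverse equivalences between $\CoShv_{\cK}(X,\cC)$ and $\CoShv(X,\cC)$.
\end{lem}
\begin{proof}
For $Q\subseteq U$ there is an $R$ in $\cK(X)$ with $Q\subseteq R^{\circ}\subseteq R\subseteq U$. Hence the sets $Q_{1}\cup Q_{2}$ with $Q_{k}\subseteq U_{k}$ are cofinal among the compact saturated subsets of $U_{1}\cup U_{2}$. The analogous statement for intersections is clear. So the Mayer--Vietoris squares of $\ell G$ are filtered colimits of those of $G$. By compactness, $\ell G$ sends directed unions to colimits. Thus $\ell$ sends $\cK$-cosheaves to cosheaves.

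Dually, the sets $U_{1}\cap U_{2}$ with $U_{k}\supseteq Q_{k}$ form a neighbourhood basis of $Q_{1}\cap Q_{2}$. To see this, apply well-filteredness to the sets $R_{1}\cap R_{2}$ with $Q_{k}\subseteq R_{k}^{\circ}$. The analogous statement for unions is clear. So the squares of $rF$ are limits of those of $F$. Since $\cC$ is stable, $r$ sends cosheaves to $\cK$-cosheaves.

For $Q\subseteq R^{\circ}$ we have maps $F(Q^{\circ})\to rF(Q)\to F(R^{\circ})\to rF(R)$. They show that the systems $F(Q^{\circ})$ and $rF(Q)$, indexed by $Q\subseteq U$, are equivalent ind-objects. Hence the counit is the equivalence
$$\ell rF(U)\simeq\colim_{Q\subseteq U}F(Q^{\circ})\simeq F(U)\ .$$
In the same way $\ell G(R^{\circ})$ and $G(R)$, indexed by the $R$ with $Q\subseteq R^{\circ}$, are equivalent pro-objects. These $R$ form a downward directed family with intersection $Q$. So the unit is the equivalence $G(Q)\simeq\lim_{R}G(R)\simeq r\ell G(Q)$.
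\end{proof}

\begin{lem}\label{lem:rep}
Let $X$ be a space, $M$ be in $E(X)$, and $u$ be in $\pi_{1}\K(s_{X}(M)(X))$. Then there are an $X$-algebra $B$ and a natural transformation $K_{1}(B(-))\to\pi_{1}\K(s_{X}(M)(-))$ of functors on $\Open(X)$ with $u$ in its image.
\end{lem}
\begin{proof}
We follow the construction of the stable $\infty$-category of $KK$-theory in \cite{LN}. Call a morphism of $X$-algebras a weak equivalence if $\ee_{X}$ inverts it. A fibration is a weak equivalence if and only if $\ee_{X}$ annihilates its kernel, so such fibrations are stable under pull-back. With the path objects $C([0,1],B)$, the category $X\Alg$ is thus a category of fibrant objects.

Let $\mathcal{S}$ be its Dwyer--Kan localization. By \cite[Prop.~7.5.6]{Cis}, the pointed category $\mathcal{S}$ has finite limits, exact sequences become fibre sequences in it, and every homological functor induces a left exact functor on it. The loop functor is $C_{0}(\R)\otimes-$. Consider the reduced Toeplitz extension $0\to\mathbb{K}\to\mathcal{T}_{0}\to C_{0}(\R)\to0$. We have $\ee(\mathcal{T}_{0})\simeq0$, and $\ee_{X}(-\otimes_{\max}B)$ is homological on $C^{*}$-algebras. So $\mathcal{T}_{0}\otimes B$ is zero in $\mathcal{S}$ for all $B$. Hence $\Omega^{2}\simeq\id$, and $\mathcal{S}$ is stable.

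We pass to a universe in which $\mathcal{S}$ is small. Let $\mathcal{E}$ be the stable Bousfield localization of $\mathrm{Ind}(\mathcal{S})$ which forces the functor $X\Alg\to\mathcal{E}$ to preserve the filtered colimits of $X\Alg$. This functor is homological, so it induces $\Phi:E(X)\to\mathcal{E}$. The homological functor $B\mapsto\K(\ee(B(-)))$ extends to a colimit-preserving functor $k$ on $\mathcal{E}$. By the universal property of $E(X)$ we have $k\Phi\simeq\K\circ s_{X}$.

Every object of $\mathcal{E}$, in particular $\Phi(M)$, is a filtered colimit of images of objects of $\mathcal{S}$, that is, of algebras. Thus $\pi_{1}\K(s_{X}(M)(-))$ is a filtered colimit of functors of the form $K_{1}(B(-))$. The class $u$ comes from one of them.
\end{proof}

\end{document}
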